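# Gibbs dynamics for the radial NLS on the disc, without dispersive estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tzvetkov's theorem that the radial sub-cubic nonlinear Schrödinger equation on the disc has, almost surely, a unique global flow preserving the Gibbs measure. The radial free field is a Brownian motion in the variable $\log(1/|x|)$. Consequently, the Lipschitz constant of the nonlinearity has at most a logarithmic singularity, located at the origin. One elementary inequality then gives both the integrability of the Gibbs density and the $L^2$ stability of solutions. A short final section extends the result to all defocusing powers.

## 1. Introduction

### 1.1 Setting and statement

All functions on the unit disc $\Theta\subset\mathbb R^2$ are radial, and $\|\cdot\|_p$ is the $L^p(\Theta)$ norm. Let $(e_n)_{n\ge1}$ be the real orthonormal basis of radial Dirichlet eigenfunctions, with $-\Delta e_n=z_n^2e_n$. The $z_n$ are the positive zeros of $J_0$, so $z_n\ge cn$. We write
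$$u_n=\int_\Theta u\,e_n,\qquad P_Nu=\sum_{n\le N}u_ne_n,\qquad P_\infty u=u,\qquad \|u\|_{H^\sigma}^2=\sum_n z_n^{2\sigma}|u_n|^2 .$$

Let $\mu$ be the law on $L^2$ of $\sum g_ne_n/z_n$, where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|\zeta|^2}$. It is carried by $\mathcal X=\bigcap_{\sigma<1/2}H^\sigma$. The Borel sets of $L^2$ and of $H^\sigma$ are both generated by the coordinates, so the choice of ambient space does not matter.

Let $V\in C^2(\mathbb C;\mathbb R)$ satisfy $V(e^{i\theta}\zeta)=V(\zeta)$ and, for some $\alpha>0$,
$$|\partial^j\bar\partial^kV(\zeta)|\le C(1+|\zeta|)^{2+\alpha-j-k}\qquad(j+k\le2).\tag{1}$$
Put $F=\bar\partial V$. We study the equation
$$iu_t+\Delta u+F(u)=0,\qquad u(0)=\phi,\tag{2}$$
in the Duhamel sense. For $R>0$, its Gibbs measure with the mass cutoff of [LRS] is
$$d\rho=f\,d\mu,\qquad f(u)=\mathbf 1_{\{\|u\|_2\le R\}}\exp\int_\Theta V(u).$$
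Measurability with respect to $\rho$ refers to the completed $\sigma$-algebra.

Until Section 6 we assume $0<\alpha<2$. Set
$$\gamma=\frac1\alpha>\frac12,\qquad \beta=2\alpha+2,\qquad \ell(x)=1+\log\frac1{|x|},\qquad \|u\|_Y=\|\ell^{-\gamma}u\|_\infty .$$
For $0\le\sigma<1/2$, let $X_T^\sigma$ be the space of $u\in C([-T,T];H^\sigma)$ for which the norm
$$\sup_{|t|\le T}\|u(t)\|_{H^\sigma}+\Big(\int_{-T}^T\|u(t)\|_Y^\beta\,dt\Big)^{1/\beta}$$
is finite. The function $\|\cdot\|_Y:L^2\to[0,\infty]$ is lower semicontinuous. By Fatou's lemma, $X_T^\sigma$ is therefore a Banach space. It embeds continuously in $C([-T,T];H^\sigma)$.

**Theorem 1.** *Let $0<\alpha<2$ and $R>0$.*

**(a)** *$f\in L^q(\mu)$ for every $1\le q<\infty$.*

**(b)** *There is a set $\Sigma\subset\mathcal X$ of full $\rho$-measure such that, for every $\phi\in\Sigma$, equation (2) has a global solution belonging to $X_T^\sigma$ for all $T>0$ and $0\le\sigma<1/2$. The solution is unique in each of these spaces.*

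**(c)** *The solution maps $\Phi(t)$ form a group of bijections of $\Sigma$. For every $\rho$-measurable $A\subset\Sigma$ and every $t\in\mathbb R$, the set $\Phi(t)A$ is $\rho$-measurable and $\rho(\Phi(t)A)=\rho(A)$.*

This contains Theorem 1 of Tzvetkov [T1], with no sign condition on $V$ and no restriction on $R$. It also contains the precise uniqueness assertion of [T1, Remark 1.1], namely uniqueness in a Banach space continuously embedded in $C([-T,T];H^s)$. Our space differs from the Bourgain space used in [T1], but the two flows agree almost everywhere (see the remark after the proof).

### 1.2 Previous results

Tzvetkov's proof [T1] rests on a deterministic local theory in Bourgain spaces. That theory uses Bessel asymptotics, lattice point counting, bilinear Strichartz estimates and repeated dyadic expansions of $F$. The solutions are then globalised by Bourgain's argument [B1].

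Later work widened the range of nonlinearities.

- Tzvetkov [T2] treated the defocusing case with $\alpha<4$.
- Bourgain and Bulut [BB] proved almost sure convergence of the Galerkin approximations for all defocusing $\alpha\in2\mathbb N$, and for the focusing cubic equation with small mass. They also use Bourgain spaces, lattice point counting and a bilinear estimate.
- Forlano and Wang [FW] obtained the group property and invariance for all defocusing $\alpha\in2\mathbb N$, using a random averaging operator ansatz.
- Oh, Sosoe and Tolomeo [OST] found the mass threshold for integrability of the focusing density at $\alpha=2$.

The compactness method of Burq, Thomann and Tzvetkov [BTT] avoids local theory, but it gives neither uniqueness nor a flow.

### 1.3 What is new

The contribution is the proof, given in Sections 2–5. To my knowledge, it is the first proof of Theorem 1 that uses no dispersive estimate. It needs no local well-posedness theory, dyadic frequency analysis, arithmetic or $L^p$ eigenfunction estimates. The only quantitative spectral input is $z_n\ge cn$. Beyond basic measure theory and probability, we use Wiener integrals, the Brownian maximal inequality and Liouville's theorem for ODEs. No lemma of the papers above is used.

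Several ingredients have precedents.

- The stability argument is of Yudovich type [Y]. Vladimirov [V] and Ogawa [O] used such arguments for finite-energy solutions of NLS.
- Bourgain [B2] and Bringmann–Staffilani [BS] combine logarithmic sup-norm bounds, obtained from invariance, with an $L^2$ difference estimate for NLS on the line. The centre of the disc plays here the role that spatial infinity plays there.
- Obtaining space-time bounds from finite-dimensional invariance is the starting point of [BB] and [BTT].
- The Brownian description of the radial free field is classical; see for example [DS].

## 2. Pointwise bounds

Put $m(u)=1+\|u\|_Y$, so that $1+|u|\le m(u)\ell^\gamma$. Every power of $\ell$ is integrable on $\Theta$, even against $dx/|x|$. With $M=m(u)+m(v)$, assumption (1) therefore gives
$$\|u\|_2\le Cm(u),\qquad \|F(u)\|_2\le Cm(u)^{1+\alpha},\tag{3}$$
$$|F(u)-F(v)|\le CM^\alpha\ell^{\alpha\gamma}|u-v|,\tag{4}$$
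$$\|V(u)-V(v)\|_1+\|F(u)-F(v)\|_2^2\le CM^\beta\|u-v\|_2 .\tag{5}$$
Both terms in (5) are estimated by Cauchy–Schwarz. For the second, first square (4) and bound one factor $|u-v|$ by $M\ell^\gamma$. In particular, $F$ and $\int V$ are $L^2$-continuous on each closed set $\{m\le K\}$, so they are Borel on $\{m<\infty\}$.

The inequality $1+\log t\le t$, with $t=\delta/|x|$, reads $\ell(x)\le\log(1/\delta)+\delta/|x|$. Multiplying by $|w|^2$ and integrating gives our main tool:
$$\int_\Theta\ell\,|w|^2\le\log(1/\delta)\,\|w\|_2^2+C\delta\,\|w\|_Y^2\qquad(0<\delta\le1).\tag{6}$$

**Lemma 1.** *For any $\gamma>1/2$,*
$$\sup_{1\le N\le\infty}\int\exp\big(\|P_N\phi\|_Y^2\big)\,d\mu(\phi)<\infty .$$

*Proof.* Regard $e_n$ as a function of $r=|x|$, and put $h_n(\tau)=\sqrt{2\pi}\,z_n^{-1}e_n(e^{-\tau})$ for $\tau\ge0$. Then $h_n(0)=0$, and
$$\int_0^\infty h_n'h_k'\,d\tau=\frac1{z_nz_k}\int_\Theta\nabla e_n\cdot\nabla e_k=\delta_{nk}.$$
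Let $B=(B^1+iB^2)/\sqrt2$, where $B^1,B^2$ are independent standard real Brownian motions. By orthonormality, we may realise the Gaussians defining $\mu$ as $g_n=\int_0^\infty h_n'\,dB$. Write $\phi=\sum g_ne_n/z_n$.

The orthogonal projection of $\mathbf 1_{[0,\tau]}$ onto the span of $h_1',\dots,h_N'$ is $\sum_{n\le N}h_n(\tau)h_n'$. Hence
$$\mathbb E[B_\tau\mid g_1,\dots,g_N]=\sum_{n\le N}h_n(\tau)g_n=\sqrt{2\pi}\,(P_N\phi)(e^{-\tau}).$$
Let $S=\sup_{\tau\ge0}(1+\tau)^{-\gamma}|B_\tau|$. Using this identity for rational $\tau$, and the continuity of $P_N\phi$, we obtain
$$\sqrt{2\pi}\,\|P_N\phi\|_Y\le\mathbb E[S\mid g_1,\dots,g_N]\quad\text{almost surely.}$$
By Jensen's inequality, the integral in the lemma is at most $\mathbb E\,e^{S^2/(2\pi)}$ for every finite $N$.

The Brownian maximal inequality gives $\mathbb P(\sup_{\tau\le t}|B_\tau|>a)\le4e^{-a^2/(2t)}$. Splitting into the ranges $2^k\le1+\tau<2^{k+1}$, we get for $\lambda\ge1$
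$$\mathbb P(S>\lambda)\le4\sum_{k\ge0}\exp\Big(-\tfrac14\lambda^2\,2^{(2\gamma-1)k}\Big)\le Ce^{-\lambda^2/4}.$$
Since $2\pi>4$, the expectation $\mathbb E\,e^{S^2/(2\pi)}$ is finite. The case $N=\infty$ follows from lower semicontinuity and Fatou's lemma. ∎

Put $f_N=f\circ P_N$. The case $N=\infty$ of the next lemma is Theorem 1(a).

**Lemma 2.** *For every $1\le q<\infty$, we have $\sup_{1\le N\le\infty}\|f_N\|_{L^q(\mu)}<\infty$.*

*Proof.* Suppose $\|u\|_2\le R$ and $m=m(u)<\infty$. Since $\alpha\gamma=1$, we have $|V(u)|\le Cm^\alpha\ell\,(1+|u|^2)$. Inequality (6) with $\delta=m^{-2}$ gives
$$\int_\Theta|V(u)|\le Cm^\alpha(1+R^2\log m).$$
As $\alpha<2$, it follows that $f(u)^q\le C_{q,R}\exp(\|u\|_Y^2)$. Now apply Lemma 1. ∎

## 3. Stability and uniqueness

Let $a\in L^2([-T,T];L^2)$. We say that $u\in X_T^0$ is a *solution with error $a$* if each coefficient $u_n$ is absolutely continuous and
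$$i\dot u_n-z_n^2u_n+F(u)_n=a_n\qquad(n\ge1).\tag{7}$$
By (3), $F(u)\in L^2([-T,T];L^2)$. Thus (7) is equivalent to the Duhamel formula for $iu_t+\Delta u+F(u)=a$. Solutions of (2) are the case $a=0$.

**Lemma 3.** *Given $T,K>0$ and $0<\varepsilon<1$, there is $\eta>0$ with the following property. If $u,v\in X_T^0$ are solutions with errors $a,b$, and*
$$\int_{-T}^T\big(m(u)^\beta+m(v)^\beta\big)\,dt\le K,\qquad \|u(0)-v(0)\|_2^2+\int_{-T}^T\|a-b\|_2^2\,dt\le\eta,$$
*then $\sup_{|t|\le T}\|u(t)-v(t)\|_2^2\le\varepsilon$. In particular, (2) has at most one solution in $X_T^0$.*

*Proof.* We treat $t\ge0$; negative times are identical. Put
$$w=u-v,\qquad M=m(u)+m(v),\qquad G=F(u)-F(v)-(a-b).$$
By (7), $\frac d{dt}|w_n|^2=-2\operatorname{Im}(G_n\overline{w_n})$. We integrate in time and sum over $n$, which is allowed because $G,w\in L^2([-T,T];L^2)$. This gives
$$\|w(t)\|_2^2\le\|w(0)\|_2^2+2\int_0^t\!\!\int_\Theta|G||w|.$$
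Now use (4) with $\alpha\gamma=1$, together with $2|a-b||w|\le|a-b|^2+\ell|w|^2$. We obtain
$$\|w(t)\|_2^2\le Z(t):=\eta+C\int_0^tM^\alpha\Big(\int_\Theta\ell|w|^2\Big)d\tau .$$
The function $Z$ is positive and absolutely continuous. As long as $Z\le1$, inequality (6) with $\delta=Z(t)$ gives, for almost every $t$,
$$Z'\le CM^\alpha\big(Z\log(1/Z)+ZM^2\big)\le CM^\beta Z\log(e/Z).$$
Equivalently, $(\log\log(e/Z))'\ge-CM^\beta$. Therefore
$$\log\frac e{Z(t)}\ge e^{-CK}\log\frac e\eta .$$
Choose $\eta<\varepsilon$ so small that the right side is at least $\log(e/\varepsilon)$. Then $Z\le\varepsilon$ for as long as $Z\le1$. By continuity, $Z\le\varepsilon$ on all of $[0,T]$.

Uniqueness follows by taking $a=b=0$, $u(0)=v(0)$ and $\varepsilon$ arbitrarily small. ∎

## 4. The Galerkin approximation

On the range of $P_N$, consider the ODE $iv_t+\Delta v+P_NF(v)=0$. It is the Hamiltonian system
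$$i\dot v_n=\frac{\partial H}{\partial\overline{v_n}},\qquad H(v)=\sum_{n\le N}z_n^2|v_n|^2-\int_\Theta V(v).$$
Gauge invariance gives $\operatorname{Im}(\bar\zeta F(\zeta))=0$. Hence $\|v\|_2$ is conserved and the flow is global. The flow also preserves $H$ and, by Liouville's theorem, Lebesgue measure. It therefore preserves $\mathbf 1_{\{\|v\|_2\le R\}}e^{-H(v)}dv$. Up to a constant factor, this is the image under $P_N$ of the measure $d\rho_N=f_N\,d\mu$.

Let $u^N(t)$ be the solution of this ODE with datum $P_N\phi$, viewed as a function of $\phi$. We have shown that, for every $t$ and every bounded or nonnegative Borel function $\Psi$,
$$\int\Psi(u^N(t))\,d\rho_N=\int\Psi(P_N\phi)\,d\rho_N .\tag{8}$$
In the sense of (7), $u^N$ is a solution with error $a^N=(1-P_N)F(u^N)$.

**Lemma 4.** *As $N\to\infty$,*
$$\|f_N-f\|_{L^1(\mu)}\to0\qquad\text{and}\qquad\int\|(1-P_N)F(P_N\phi)\|_2^2\,d\rho_N\to0 .$$

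*Proof.* By (3), Lemma 1 and dominated convergence, $\|(1-P_N)\phi\|_2$ and $\|(1-P_N)F(\phi)\|_2$ tend to zero in $L^q(\mu)$ for every $q<\infty$. By (5), Lemma 1 and Hölder's inequality, so do
$$\|V(P_N\phi)-V(\phi)\|_1\qquad\text{and}\qquad\|F(P_N\phi)-F(\phi)\|_2 .$$
The mass cutoffs converge pointwise, because $\|P_N\phi\|_2$ increases to $\|\phi\|_2$. Thus $f_N\to f$ in $\mu$-measure. The sequence is bounded in $L^2(\mu)$ by Lemma 2, so it converges in $L^1(\mu)$.

The second claim follows from Cauchy–Schwarz, Lemma 2 and the bound
$$\|(1-P_N)F(P_N\phi)\|_2\le\|F(P_N\phi)-F(\phi)\|_2+\|(1-P_N)F(\phi)\|_2 .\qquad∎$$

## 5. Proof of Theorem 1(b) and (c)

**Step 1: the approximations converge.** Fix $T$ and set
$$K_N=\int_{-T}^Tm(u^N(t))^\beta\,dt,\qquad D_N=\int_{-T}^T\|a^N(t)\|_2^2\,dt .$$
By Tonelli's theorem, (8) and Lemmas 1, 2 and 4,
$$\int K_N\,d\rho_N=2T\int m(P_N\phi)^\beta f_N\,d\mu\le C_T,\qquad \int D_N\,d\rho_N\to0 .$$
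For every Borel set $E$ we have $\rho(E)\le\rho_N(E)+\|f_N-f\|_{L^1(\mu)}$. Markov's inequality therefore gives
$$\limsup_{N\to\infty}\rho(K_N>K)\le C_T/K,\qquad D_N\to0\ \text{ in $\rho$-measure}.\tag{9}$$
Also $u^N(0)\to\phi$ in $L^2$. Applying Lemma 3 on the event $\{K_N\le K,\ K_{N'}\le K\}$, we get
$$\limsup_{N,N'\to\infty}\rho\Big(\sup_{|t|\le T}\|u^N(t)-u^{N'}(t)\|_2^2>\varepsilon\Big)\le\frac{2C_T}K .$$
Here $K$, $\varepsilon$ and $T$ are arbitrary. So $(u^N)$ is Cauchy in $\rho$-measure, with values in the complete separable metric space $C(\mathbb R;L^2)$ (with locally uniform convergence). It converges in measure to a Borel map $\phi\mapsto u\in C(\mathbb R;L^2)$, and $u(0)=\phi$ almost everywhere.

**Step 2: the limit is stationary.** Let $\Psi$ be bounded and continuous on $L^2$. By Lemma 4, replacing $\rho_N$ by $\rho$ in (8) changes each side by $o(1)$. Letting $N\to\infty$, we get
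$$\int\Psi(u(t))\,d\rho=\int\Psi(\phi)\,d\rho\qquad(t\in\mathbb R).\tag{10}$$
Thus the Borel map $\phi\mapsto u(t)$ preserves $\rho$, and (10) holds for all nonnegative Borel $\Psi$. Taking $\Psi=m^\beta$ shows that $K_\infty=\int_{-T}^Tm(u(t))^\beta\,dt$ is $\rho$-integrable. Hence, almost everywhere, $u\in X_T^0$ for all $T$.

**Step 3: the limit solves the equation.** By (5),
$$\int_{-T}^T\|F(u^N)-F(u)\|_2^2\,dt\le C(K_N+K_\infty)\sup_{|t|\le T}\|u^N(t)-u(t)\|_2 .$$
The right side tends to zero in $\rho$-measure, by (9) and Steps 1 and 2. Along a subsequence, we therefore have almost everywhere
$$u^N\to u\ \text{ in }C([-T,T];L^2),\qquad F(u^N)-a^N\to F(u)\ \text{ in }L^2([-T,T];L^2).$$
We pass to the limit in the time-integrated form of (7), for each integer $T$. This shows that $u$ is a global solution of (2) for $\rho$-almost every $\phi$.

**Step 4: continuity in $H^\sigma$.** Fix $0\le\sigma<1/2$ and choose $p>2$ with $2\sigma+2/p<1$. The linear term in (7) does not affect $|u_n|$, so
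$$\sup_{|t|\le T}|u_n(t)|^p\le|\phi_n|^p+p\int_{-T}^T|u_n(t)|^{p-1}\|F(u(t))\|_2\,dt .$$
Integrating against $\rho$ and using (10), we find
$$\int\sup_{|t|\le T}|u_n(t)|^p\,d\rho\le\int\Big(|\phi_n|^p+2pT\,|\phi_n|^{p-1}\|F(\phi)\|_2\Big)f\,d\mu\le C_{p,T}\,z_n^{1-p}.$$
The last inequality is Cauchy–Schwarz. Indeed, $z_n\phi_n$ is a standard complex Gaussian under $\mu$, and both $f$ and $f\,\|F(\phi)\|_2$ lie in $L^2(\mu)$. Since $\rho$ is finite, Hölder's inequality gives
$$\int\sum_nz_n^{2\sigma}\sup_{|t|\le T}|u_n(t)|^2\,d\rho\le C\sum_nz_n^{2\sigma-2+2/p}<\infty .$$
So, almost everywhere, the series $\sum u_n(t)e_n$ converges in $H^\sigma$ uniformly on $[-T,T]$, and its sum is continuous in $H^\sigma$.

Take sequences $T\to\infty$ and $\sigma\uparrow1/2$. We obtain a Borel set $\Sigma_0$ of full $\rho$-measure on which $u$ solves (2) and belongs to every $X_T^\sigma$.

**Step 5: the flow.** Let $\Sigma$ be the set of *all* data that admit a global solution belonging to $X_T^\sigma$ for all $T>0$ and $0\le\sigma<1/2$. Then $\Sigma_0\subset\Sigma\subset\mathcal X$, so $\Sigma$ has full measure. Lemma 3 gives uniqueness in $X_T^0$, and hence in each $X_T^\sigma$. This proves (b).

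A time translate of such a solution is again such a solution. Therefore $\Phi(t)\Sigma\subset\Sigma$, and uniqueness gives $\Phi(t)\Phi(t')=\Phi(t+t')$. In particular, $\Phi(t)$ is a bijection of $\Sigma$ with inverse $\Phi(-t)$.

On $\Sigma_0$, the map $\Phi(-t)$ coincides with the Borel map $U:\phi\mapsto u(-t)$, which preserves $\rho$ by Step 2. For $A\subset\Sigma$ it follows that
$$(\Phi(t)A)\cap\Sigma_0=U^{-1}(A)\cap\Sigma_0 .$$
If $A$ is $\rho$-measurable, it lies between two Borel sets of measure $\rho(A)$, and hence so does $U^{-1}(A)$. Thus $\Phi(t)A$ is $\rho$-measurable with measure $\rho(A)$. This proves (c). ∎

**Remark.** The set $\Sigma$ does not depend on $R$, so in fact $\mu(\Sigma)=1$.

Our flow also agrees almost everywhere with Tzvetkov's. The proof of [T1, Lemma 10.2] shows that his solution is the limit of the same $u^N$, on a time interval determined by a Sobolev norm of the datum. By Step 1, the two solutions agree on that interval for almost every $\phi$. By invariance, the same holds for the data $\Phi(t)\phi$ at all rational $t$. The Sobolev norms are locally bounded in time, so the solutions agree for all time.

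## 6. A complement: all defocusing powers

This section is not needed for Theorem 1. It shows that one linear $L^2$ estimate removes the restriction on $\alpha$ in the defocusing case.

**Theorem 2.** *Let $\alpha>0$ be arbitrary, and suppose in addition that $V$ is bounded above. Define $Y$ and $X_T^\sigma$ with $\gamma=1$ and $\beta=2\alpha+2$. Then the conclusions of Theorem 1 hold for every $0<R\le\infty$.*

For $F(u)=-|u|^{2k}u$, this recovers the global existence, group property and invariance proved in [FW], with uniqueness in an explicit deterministic Banach space. It does not give their finer description of the solution.

*Proof.* The relations $\alpha<2$ and $\alpha\gamma=1$ were needed only in Lemmas 2 and 3. Lemma 2 is now trivial, since the $f_N$ are uniformly bounded. It remains to prove Lemma 3.

We use the following classical facts [W]:
$$z_n=\pi(n-\tfrac14)+O(1/n),\qquad |J_0(t)|\le Ct^{-1/2},\qquad \|J_0(z_n|\cdot|)\|_2^2=\pi J_1(z_n)^2\sim 2/z_n .$$
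They imply $|z_n^2-z_k^2|\ge c|n-k|$ and $e_n(x)^2\le C/|x|$. The first of these gives Ingham's upper bound [I]: for finite sums,
$$\int_{-1}^1\Big|\sum b_ne^{-itz_n^2}\Big|^2dt\le\int_{\mathbb R}e^{1-t^2}\Big|\sum b_ne^{-itz_n^2}\Big|^2dt\le C\sum_{n,k}|b_n||b_k|e^{-c^2(n-k)^2/4}\le C\sum|b_n|^2 .$$
Take $b_n=\psi_ne_n(x)$, multiply by $\ell(x)^{2\alpha}$ and integrate over $\Theta$. Since $\ell^{2\alpha}/|x|$ is integrable,
$$\|\ell^\alpha e^{it\Delta}\psi\|_{L^2([-1,1]\times\Theta)}\le C\|\psi\|_2 .\tag{11}$$
By Fatou's lemma, this extends to all $\psi\in L^2$.

Let $w,M,G$ be as in the proof of Lemma 3. For an interval $I=[t_0,t_1]\subset[0,T]$ of length at most one, put
$$Q_I=\sup_{t\in I}\|w(t)\|_2+\|\ell^\alpha w\|_{L^2(I\times\Theta)} .$$
This is finite because $\|\ell^\alpha w\|_2\le CM$. Duhamel's formula reads
$$w(t)=e^{i(t-t_0)\Delta}w(t_0)+i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau .$$
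Applying Minkowski's inequality and (11), and then (4) and Cauchy–Schwarz in time, we get
$$Q_I\le C\|w(t_0)\|_2+C\int_I\|G\|_2\,dt\le C_0\Big(\|w(t_0)\|_2+\eta^{1/2}+\Big(\int_IM^{2\alpha}dt\Big)^{1/2}Q_I\Big)$$
with a constant $C_0\ge1$.

Since $\int_0^TM^{2\alpha}\,dt\le CK$, we can split $[0,T]$ into at most $L=L(K)$ intervals on which $\int_IM^{2\alpha}\,dt\le(2C_0)^{-2}$. Each has length at most one, because $M\ge1$. On each of them,
$$Q_I\le2C_0\big(\|w(t_0)\|_2+\eta^{1/2}\big).$$
Iterating gives $\sup_{[0,T]}\|w\|_2\le(4C_0)^L\eta^{1/2}$. Negative times are identical. This proves Lemma 3 in the present setting, and Sections 4 and 5 apply unchanged. ∎
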